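# Kottwitz–Rapoport strata and truncation strata with constant Newton polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Kottwitz–Rapoport strata of a Siegel moduli space with parahoric level structure that lie in a single Newton stratum. After perfection they are bundles of Deligne–Lusztig varieties. We solve the same classification problem for the finer strata of arbitrary depth, for every prime and every parahoric level. Finally, we give versions at arbitrary depth for other reductive groups.

## 1. Introduction

Let $\mathcal A_J$ be the Siegel moduli space of genus $g$ in characteristic $p$, with parahoric level structure of type $J$. Görtz and Hoeve showed that a Kottwitz–Rapoport (KR) stratum of $\mathcal A_J$ is supersingular exactly when it is superspecial, and that it is then a disjoint union of Deligne–Lusztig varieties [GH, Theorems 4.3 and 4.5]. The Iwahori case is due to Görtz and Yu [GY1, GY2].

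We replace the supersingular polygon by an arbitrary Newton polygon. We also consider strata of any *depth* $n\ge0$, defined in section 2. Depth $0$ gives the KR strata. Depth $1$ gives the EKOR strata of [HR], which on $\mathcal A_g$ are the Ekedahl–Oort (EO) strata. On $\mathcal A_g$, depth $n$ records the $p^n$-torsion. We prove the following.

1. A KR stratum of $\mathcal A_J$ lies in a single Newton stratum if and only if it is *slope-special* (theorem 5.2). Its perfection is then a bundle of Deligne–Lusztig varieties (theorem 5.3). For the supersingular polygon, slope-special means superspecial.
2. For all $p$, $J$ and $n\ge1$, an explicit condition on the Dieudonné modules at one point decides whether a stratum of depth $n$ lies in a single Newton stratum (theorem 4.1). The main step is that the polarization affects neither this property nor the generic Newton polygon (theorem 3.3).
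3. For a reductive group that splits over an unramified extension, a coset $Hb$ of a Moy–Prasad subgroup consists of basic elements if and only if $H$ and $b\sigma$ fix a common point of the building. Here $p=2$ is excluded only for types $G_2,F_4,E_8$. For good $p$ we give a criterion for every Newton point (theorem 6.1).

The closest earlier results concern Iwahori double cosets. Görtz, He and Nie determined the basic ones for all groups [GHN, Proposition 5.6]. Non-basic examples with constant Newton point come from Oort's minimal $p$-divisible groups [O2] and from elements of minimal length, which He relates to Deligne–Lusztig varieties [He]. Viehmann determined the generic and the minimal Newton point of an Iwahori double coset [V1, V2]. At Iwahori level, a group-theoretic form of theorem 5.2 can be extracted from [V2] and [GHN], and our condition (S2) is the $P$-alcove condition of [GHKR]. The intersections of EO strata and Newton strata in genus $5$ are computed in [GLP].

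These methods use the affine Weyl group, which does not index the strata of depth $n\ge2$. For such $n$, Nicole–Vasiu [NV] and Lau–Nicole–Vasiu [LNV] found optimal uniform bounds for the level of torsion that determines the Newton polygon of an unpolarized $p$-divisible group. Valuations on the Dieudonné ring, which we also use, appear in [LNV]. Our use of resolvents is modelled on pseudospectra in linear algebra, and theorem 5.3 is modelled on Oort's product structure [O3].

Two points are left open. We prove theorem 5.3 only after perfection, and we do not know whether the hypotheses on $p$ and on the group in theorem 6.1 can be removed.

## 2. Preliminaries and notation

Throughout, $p$ is any prime, $k=\overline{\mathbb F}_p$, $W=W(k)$ and $L=W[1/p]$. We write $\sigma$ for the Frobenius of $L$ and normalize $|p|=p^{-1}$.

### 2.1. Lattice chains

Let $N$ be a symplectic $L$-vector space of dimension $2g$. Let $M_\bullet$ be a self-dual lattice chain, indexed so that $M_j\supsetneq M_{j+1}$ and $M_{j+r}=pM_j$. For a vector or a bounded submodule $Z$, let $\operatorname{ord}Z$ be the supremum of the $j$ such that $M_j$ contains $Z$. For $n\ge0$ put
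$$\mathfrak P^n=\{X\in\operatorname{End}(N): XM_j\subset M_{j+n}\text{ for all }j\}.$$
Let $\widetilde K_0=(\mathfrak P^0)^\times$, let $\widetilde K_n=1+\mathfrak P^n$ for $n\ge1$, and let $K_n=\widetilde K_n\cap \mathrm{Sp}(N)$.

Choose a symplectic basis $e_1,\dots,e_{2g}$, with $e_i$ paired with $e_{i^*}$, such that every $M_j$ is spanned by multiples of the $e_i$. Put $o_i=\operatorname{ord}e_i$. By self-duality, $o_i+o_{i^*}$ is independent of $i$. We have
$$\mathfrak P^n=\bigoplus_{i,j}p^{n_{ij}}WE_{ij},\qquad n_{ij}=\Big\lceil \frac{n+o_j-o_i}{r}\Big\rceil,\qquad \mathfrak P^nZ=M_{n+\operatorname{ord}Z}.\tag{2.1}$$

### 2.2. Strata of depth $n$

Let $J\subset\{0,\dots,g\}$ be nonempty. As in [GH], we include in $\mathcal A_J$ a full prime-to-$p$ level structure of level at least $3$, and we identify $\mathcal A_g=\mathcal A_{\{0\}}$.

A point $x\in\mathcal A_J(k)$ gives a chain $(N,M_\bullet)$ as above and a $\sigma$-linear bijection $F$ with
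$$\langle Fu,Fv\rangle=p\,\sigma\langle u,v\rangle,\qquad pM_j\subset FM_j\subset M_j .$$
Every such datum of type $J$ comes from a point. Indeed, every symmetric Newton polygon occurs in $\mathcal A_g$, the polygon determines the polarized isocrystal, and a chain of Dieudonné lattices defines a chain of isogenous abelian varieties.

The *stratum of depth $n$* through $x$ consists of the points whose datum is isomorphic to $(N,M_\bullet,hF)$ for some $h\in K_n$. The Newton polygons on it are therefore exactly those of the maps in $K_nF$. For $J=\{0\}$, the modules $(M_0,hF)$ with $h\in\widetilde K_n$ describe all $p$-divisible groups with the given $p^n$-torsion [Va, Lemma 3.2.2].

### 2.3. Twisted Laurent series

Fix an irrational real number $s$. Let $\mathcal D$ be the ring of series $\sum_{a\in\mathbb Z}c_az^a$ with $c_a\in L$ and $|c_a|p^{as}\to0$ as $|a|\to\infty$, where $zc=\sigma(c)z$. Put
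$$\Big|\sum c_az^a\Big|=\max_a|c_a|p^{as}.$$
A nonzero element $f$ has a unique dominant term. We call its exponent $\deg f$. It follows that $\mathcal D$ is a complete valued division ring with residue field $k$, and that
$$\deg f=0\iff |f|\in p^{\mathbb Z},\qquad |ftf^{-1}-\sigma^{\deg f}(t)|<1\quad(t\in W).\tag{2.2}$$

For a square matrix $A$ over $\mathcal D$, let $\Delta(A)$ be the absolute value of its Dieudonné determinant. It is multiplicative, can be computed by Gaussian elimination, and satisfies $\Delta(1+UV)=\Delta(1+VU)$. If the entries of $A$ have absolute value at most $1$, then $\Delta(A)\le1$, with equality exactly when the reduction of $A$ is invertible.

We identify a $\sigma^a$-linear map $c\sigma^a$ of $N$ with the matrix $cz^a$. Let $F$ be any $\sigma$-linear bijection of $N$. Write $\lambda_1,\dots,\lambda_{2g}$ for its slopes, $N=\bigoplus N_\lambda$ for its slope decomposition, and $\pi_\lambda,\pi_{>s},\pi_{<s}$ for the associated projectors. Put
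$$T_a=F^a\pi_{>s}\quad(a\ge0),\qquad T_a=-F^a\pi_{<s}\quad(a<0).$$

**Lemma 2.1.** *We have $(1-F)^{-1}=\sum_{a\in\mathbb Z}T_a$ and $\log_p\Delta(1-F)=\sum_i\max(0,s-\lambda_i)$.*

*Proof.* A change of basis conjugates the matrix of $F$. By the Dieudonné–Manin theorem it suffices to treat a cyclic block of size $q$ with $F^q=p^d\sigma^q$. The series is then a convergent geometric series. Elimination gives $\Delta(1-F)=|1-p^dz^q|=\max(1,p^{qs-d})$. ∎

Thus $s\mapsto\log_p\Delta(1-F)$ is the Legendre transform of the Newton polygon, and it determines the polygon.

## 3. Comparison between polarized and unpolarized strata

In this section $n\ge1$, and $F$ is any $\sigma$-linear bijection of $N$. We first make the problem linear, using a variant of the Cayley transform that also works for $p=2$.

Let $*$ denote the symplectic adjoint. Let $\epsilon\in\mathfrak P^0$ be the projector onto a Lagrangian spanned by basis vectors, along the remaining basis vectors. Then $\epsilon^*=1-\epsilon$.

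**Lemma 3.1.** *The map $X\mapsto h_X=(1-\epsilon^*X)(1+\epsilon X)^{-1}$ is a bijection $\mathfrak P^n\to\widetilde K_n$. We have $h_X\in K_n$ if and only if $X^*=-X$. With $A=1-F$ and $B=\epsilon+F\epsilon^*$,*
$$\Delta(1-h_XF)=\Delta(A+BX).$$

*Proof.* The inverse map is $h\mapsto(h\epsilon+\epsilon^*)^{-1}(1-h)$. The second assertion follows from
$$(1+\epsilon X)^*(1+\epsilon X)-(1-\epsilon^*X)^*(1-\epsilon^*X)=X+X^*.$$
The last follows from $(1-Fh_X)(1+\epsilon X)=A+BX$. ∎

The comparison rests on the following statement about $2\times2$ matrices. Let $\mathcal O=\begin{pmatrix}W&W\\pW&W\end{pmatrix}$, and let $\mathcal O'\subset\mathcal O$ consist of the matrices with equal diagonal entries.

**Lemma 3.2.** *Let $C\in M_2(\mathcal D)$.*

1. *If $\Delta(1+YC)\le1$ for all $Y\in\mathcal O'$, then this holds for all $Y\in\mathcal O$.*
2. *If $\Delta(1+YC)=1$ for all $Y\in\mathcal O'$, then this holds for all $Y\in\mathcal O$.*

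*Proof.* Write $C=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$. For $Y=tE_{12}$ and $Y=ptE_{21}$, the values of $\Delta(1+YC)$ are $|1+t\gamma|$ and $|1+pt\beta|$. Hence
$$|\gamma|\le1,\qquad|\beta|\le p,$$
and both inequalities are strict in case (2).

(1) Suppose that $|\alpha|>1$. For $u\in W^\times$, the scalar matrix $Y=u^{-1}$ gives
$$|u+\alpha|\,|S(u)|\le1,\qquad S(u)=u+\delta-\gamma(u+\alpha)^{-1}\beta .\tag{3.1}$$
So $|S(u)|<1$. Every unit $t$ is a difference $u-u'$ of units, and
$$S(u)-S(u')=t+\gamma(u+\alpha)^{-1}\,t\,(u'+\alpha)^{-1}\beta .$$
Put $f=\gamma\alpha^{-1}$ and $f'=\alpha^{-1}\beta$. We obtain $|t+ftf'|<1$ for all units $t$. Hence $|ff'|=1$, and (2.2) forces $\deg f=0$. Since $|f|<1$, this gives $|f|\le p^{-1}$. But $|f'|<p$, a contradiction.

If $|\delta|>1$, the same argument applies with $f=\beta\delta^{-1}$ and $f'=\delta^{-1}\gamma$. Now $|f|<p$ gives $|f|\le1$, while $|f'|<1$. This is again a contradiction.

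Therefore $|\alpha|,|\delta|\le1$. Taking $u$ with $|u+\alpha|=1$ in (3.1) gives $|\beta\gamma|\le1$. So there is $f\in\mathcal D^\times$ with
$$\max(1,|\beta|)\le|f|\le\min(p,|\gamma|^{-1}).\tag{3.2}$$
After conjugation by $\operatorname{diag}(1,f)$, both $C$ and all $Y\in\mathcal O$ have entries of absolute value at most $1$. This proves (1).

(2) Take $|f|=\max(1,|\beta|)<p$, and put $a=\deg f$ and $\delta'=f\delta f^{-1}$. For scalar $Y=t$, the conjugate of $1+YC$ has reduction with determinant
$$1+\bar\alpha\,\bar t+\bar\delta'\,\bar t^{\,p^a}+(\bar\alpha\bar\delta'-\overline{\beta\gamma})\,\bar t^{\,1+p^a}.$$
This is a polynomial in a $p$-power root of $\bar t$. It has no zero in $k$, so it is constant.

If $a\ne0$, the exponents are distinct, and $\bar\alpha=\bar\delta'=\overline{\beta\gamma}=0$. If $a=0$, then $|f|=1$, so $|\beta\gamma|<1$, and again $\bar\alpha=\bar\delta'=0$.

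The value group is dense, so we can now choose a new $f$ for which both inequalities in (3.2) are strict. The entries of the conjugate of $C$ then have absolute value less than $1$. This proves (2). ∎

**Theorem 3.3.** *The Newton polygons in $K_nF$ and those in $\widetilde K_nF$ have the same lower convex envelope. If the Newton polygon is constant on $K_nF$, then it is constant on $\widetilde K_nF$.*

By Grothendieck's specialization theorem, this envelope is the generic Newton polygon.

*Proof.* Fix $s$ and put $D(X)=\Delta(A+BX)$ for $X\in\mathfrak P^n$. This function is positive. It takes finitely many values, because the slopes in $\widetilde K_nF$ are bounded and have bounded denominators. Let $\mathfrak h_0=\{X\in\mathfrak P^n:X^*=-X\}$. By lemmas 2.1 and 3.1, we must show that $D$ has the same maximum on $\mathfrak h_0$ and on $\mathfrak P^n$, and that it is constant on $\mathfrak P^n$ if it is constant on $\mathfrak h_0$.

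Write $v\otimes w$ for the map $u\mapsto\langle w,u\rangle v$. Its adjoint is $-w\otimes v$, so $\mathfrak h_0$ consists of the symmetric tensors in $\mathfrak P^n$. By (2.1) there are real numbers $\xi_i$ such that $\mathfrak P^n$ has the basis
$$p^{\lceil\xi_i+\xi_j\rceil}e_i\otimes e_j .$$
We pass from $\mathfrak h_0$ to $\mathfrak P^n$ by adjoining the two basis vectors belonging to one pair $\{i,j\}$, $i\neq j$, at a time.

Put $\eta_i=\lceil\xi_i\rceil-\xi_i$, and order the pair so that $\eta_i\le\eta_j$. Let $a=\lceil\xi_i\rceil$ and $b=\lceil\xi_i+\xi_j\rceil-a$. Either $b=\lceil\xi_j\rceil$, or $b=\lceil\xi_j\rceil-1$ and $\eta_i+\eta_j\ge1$. In both cases $b\ge\xi_j-\frac12$. So for $v=p^ae_i$ and $w=p^be_j$, the tensors $v\otimes v$ and $p\,w\otimes w$ belong to $\mathfrak P^n$. Define
$$X(Y)=y_{11}\,v\otimes w+y_{12}\,v\otimes v+y_{21}\,w\otimes w+y_{22}\,w\otimes v=UYV,$$
where $U$ has columns $v,w$ and $V$ has rows $\langle w,\cdot\rangle,\langle v,\cdot\rangle$. Then $X(\mathcal O')\subset\mathfrak h_0$. The step in question replaces a lattice $\mathfrak h\supset\mathfrak h_0$ by $\mathfrak h+X(\mathcal O)$.

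In a coset of $X(\mathcal O')$ in $\mathfrak h$, choose a point $X_0$ where $D$ is largest. We have
$$D(X_0+X(Y))=D(X_0)\,\Delta(1+YC),\qquad C=V(A+BX_0)^{-1}BU.$$
By lemma 3.2, the step does not increase the maximum of $D$, and it preserves constancy. ∎

## 4. Strata of positive depth

We continue to allow any $\sigma$-linear bijection $F$. A product of sets of maps denotes the additive group generated by the products.

**Theorem 4.1.** *For $n\ge1$ the following are equivalent.*

(a) *The Newton polygon is constant on $K_nF$.*

(b) *The Newton polygon is constant on $\widetilde K_nF$.*

(c) *For all irrational $s$, all $l\ge1$ and all integers $a_1,\dots,a_l,j$,*
$$T_{a_1}\mathfrak P^n\,T_{a_2}\mathfrak P^n\cdots T_{a_l}\mathfrak P^n\,M_j\ \subset\ p^{\lfloor s(a_1+\dots+a_l)\rfloor}M_{j+1}.$$

*The equivalence of* (b) *and* (c) *holds for any lattice chain, without a symplectic form.*

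*Proof.* Theorem 3.3 gives (a)⇔(b). Fix $s$. Since $\Delta(1-hF)=\Delta(h^{-1}-F)$, we must decide when $\Delta(A+X)$ is independent of $X\in\mathfrak P^n$, where $A=1-F$.

A *cycle* is a sequence of index pairs $(i_1,j_1),\dots,(i_l,j_l)$. Its *weight* for a matrix $R$ is
$$\prod_{m=1}^l|R_{j_{m-1}i_m}|\,p^{-n_{i_mj_m}},\qquad j_0=j_l .$$
We claim that $\Delta(A+X)$ is constant if and only if all cycles have weight less than $1$ for $A^{-1}$.

Suppose the weights are less than $1$. There are finitely many simple cycles, and a long path decomposes into simple cycles and a path of bounded length. So the powers of $A^{-1}X$ tend to zero. Then $1+A^{-1}X$ generates a bounded group, and $\Delta(1+A^{-1}X)=1$.

Conversely, suppose that $\Delta(A+X)$ is constant, and that some cycle has weight at least $1$ for some $R=(A+X)^{-1}$. Choose $X$ and the cycle so that $l$ is minimal. For all $i,j$ and all $t\in p^{n_{ij}}W$,
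$$\Delta(A+X+tE_{ij})=\Delta(A+X)\,|1+tR_{ji}| .$$
Hence $|p^{n_{ij}}R_{ji}|<1$, and so $l\ge2$. Take $(i,j)=(i_l,j_l)$ and $t=p^{n_{ij}}u$ with $u$ a unit. The inverse $R'$ of $A+X+tE_{ij}$ has entries
$$R'_{bc}=R_{bc}-R_{bi}(1+tR_{ji})^{-1}tR_{jc}.$$
Outside finitely many residue classes of $u$, no dominant terms cancel. Then
$$|R'_{bc}|=\max\big(|R_{bc}|,\ |R_{bi}|\,p^{-n_{ij}}|R_{jc}|\big)$$
for all $b,c$. Deleting $(i_l,j_l)$ gives a shorter cycle of weight at least $1$ for $R'$. This contradiction proves the claim.

Put $\mathcal B=T_{a_1}\mathfrak P^n\cdots T_{a_l}\mathfrak P^n$ and $d=\lfloor s\sum a_m\rfloor$. By lemma 2.1, the condition on cycles says that, for all choices of the $a_m$, the diagonal entries of all elements of $\mathcal B$ lie in $p^{d+1}W$. This follows from (c), applied to the vectors $e_i$.

If (c) fails, there are $Z\in\mathcal B$ and $u\in M_j$ such that $Zu$ has a component $ce_i$ with $\operatorname{ord}(p^{-d}ce_i)\le j$. Let $Y$ send $p^{-d}ce_i$ to $u$ and kill the other basis vectors. Then $Y\in\mathfrak P^0$, so $ZY\in\mathcal B$. The $i$-th diagonal entry of $ZY$ has valuation $d$, so the condition on cycles fails. ∎

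Condition (c) produces distinguished lattices in the isoclinic parts. We embed $\operatorname{End}(N_\lambda)$ in $\operatorname{End}(N)$ using the slope decomposition.

**Lemma 4.2.** *Assume* (c). *Let $\lambda=d/q\ge0$ be a slope, and put $\mathfrak Q=\mathfrak P^n\cap\operatorname{End}(N_\lambda)$. There is a lattice $\Lambda\subset N_\lambda$ with $F\Lambda\subset\Lambda$ and $F^q\Lambda=p^d\Lambda$, such that every $F^a\Lambda$ is stable under $\mathfrak Q$.*

*Proof.* Put
$$\Lambda=\sum p^{-\lfloor\lambda(a_1+\dots+a_l)\rfloor}F^{a_1}\mathfrak Q\cdots F^{a_l}\mathfrak Q\,M_0,$$
where $l\ge1$ and all $a_m\ge0$. Letting $s$ increase to $\lambda$ in (c) shows that $\Lambda\subset p^{-1}M_1$. So $\Lambda$ is a lattice in $N_\lambda$.

It is stable under $F$ and $p^{-d}F^q$, and comparing volumes gives $F^q\Lambda=p^d\Lambda$. For $0\le a\le q$, the definition gives $p^{-d}F^{q-a}\mathfrak QF^a\Lambda\subset\Lambda$. This says that $\mathfrak QF^a\Lambda\subset F^a\Lambda$. ∎

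**Corollary 4.3.** *Let $n\ge1$. The stratum of depth $n$ through $x\in\mathcal A_J(k)$ is supersingular if and only if there are a superspecial Dieudonné lattice $\Lambda\subset N$ and integers $i,j$ with*
$$M_{i+n}\subset\Lambda\subset M_i,\qquad M_{j+n}\subset F\Lambda\subset M_j .$$

For $n=0$ the same statement is [GH, Theorem 4.5].

*Proof.* By (2.1), the inclusions say that $\Lambda$ and $F\Lambda$ are stable under $\mathfrak P^n$. They are necessary by lemma 4.2. If they hold, then $(hF)^2\Lambda=p\Lambda$ for all $h\in K_n$. ∎

**Corollary 4.4.** *The EO stratum through a point of $\mathcal A_g$ with Dieudonné module $M$ lies in one Newton stratum if and only if $M=\bigoplus M_\lambda$, where $M_\lambda=M\cap N_\lambda$, and*
$$F^aM_\lambda\subset p^{\lceil a\lambda\rceil-1}M_\lambda\qquad\text{for all }a\in\mathbb Z\text{ and all }\lambda.$$
*If the simple isocrystal of slope $\lambda$ has multiplicity $m_\lambda$, then the number of EO strata contained in the Newton stratum is*
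$$2^{\lfloor m_{1/2}/2\rfloor}\prod_{0<\lambda<1/2,\ m_\lambda>0}2^{m_\lambda-1}.$$

*Proof.* Here $r=n=1$. The case $l=1$ of (c) reads $T_aM\subset p^{\lfloor sa\rfloor}M$, and it implies all other cases. For $a=0$ it gives the splitting. Letting $s$ tend to the slopes gives the remaining conditions.

Apply this also to each $M_\lambda$, without polarization, and recall that an EO stratum is determined by the unpolarized $p$-kernel [O1]. We see that the strata in question arise from the following choices:

- a supersingular EO stratum of genus $m_{1/2}$;
- for each slope $\lambda<1/2$, a $\mathrm{BT}_1$ of the appropriate height all of whose lifts are isoclinic of slope $\lambda$.

Every indecomposable summand of the part of slope $\lambda$ has only lifts of slope $\lambda$, since summands can be lifted separately. By Krull–Schmidt, different choices give different strata.

There are $2^{\lfloor m_{1/2}/2\rfloor}$ choices of the first kind [GY2, Proposition 2.5], and there is one choice for $\lambda=0$. Let $0<\lambda<1/2$. The $\mathrm{BT}_1$'s of height $h$ and dimension $c$ are indexed by partitions in a $c\times(h-c)$ rectangle. The corresponding element of the extended affine Weyl group of $\mathrm{GL}_h$ is $u\tau$. Here $\tau$ rotates the Dynkin diagram by $c$ steps, and the support of $u$ is an interval whose size $\ell$ is the largest hook length.

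By [GHN, Proposition 5.6], all lifts are isoclinic exactly when the $\tau$-translates of this interval do not cover the diagram. This means $\ell<\gcd(c,h)=m_\lambda$. There are $2^{\ell-1}$ partitions with largest hook length $\ell\ge1$. Including the empty partition, we get $2^{m_\lambda-1}$ choices. ∎

## 5. KR strata with constant Newton polygon

Let $(N,M_\bullet,F)$ come from a point of $\mathcal A_J$. Write $\mathcal M_\lambda$ for the lattice chain $\{M_j\cap N_\lambda\}$ in $N_\lambda$.

**Definition 5.1.** The point is *slope-special* if the following hold.

- **(S1)** Every $M_j$ is the sum of the $M_j\cap N_\lambda$, and only one slope $\lambda(j)$ contributes to $M_j/M_{j+1}$.
- **(S2)** Let $u\in N_\lambda$ and $v\in N_\mu$ be nonzero, with $\lambda<\mu$. If $\operatorname{ord}u<\operatorname{ord}v$, then $\operatorname{ord}Fu<\operatorname{ord}Fv$.
- **(S3)** For each slope $\lambda$ there is a lattice $\Lambda\subset N_\lambda$ with $F^a\Lambda\in\mathcal M_\lambda$ for all $a\in\mathbb Z$.

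If $\lambda=d/q$, the lattice in (S3) satisfies $F^q\Lambda=p^d\Lambda$, since both sides are members of the chain with the same volume. At a supersingular point, (S1) and (S2) are automatic. Condition (S3) then says that $F$ permutes the lattices of types $c$ and $g-c$, for some $c$ with $c,g-c\in J$. This is the superspecial condition of [GH].

**Theorem 5.2.** *The following are equivalent.*

(a) *The KR stratum through the point lies in a single Newton stratum.*

(b) *The Newton polygon is constant on $\widetilde K_0F$.*

(c) *The point is slope-special.*

In particular (c) depends only on the stratum. It can be tested on the monomial matrix representing the admissible element that indexes the stratum.

*Proof.* Clearly (b) implies (a).

*(a)⇒(c).* Let $M'_\bullet$ be a complete self-dual refinement of $M_\bullet$. The groups $K_1$ attached to $M_\bullet$ and to $M'_\bullet$ both lie in $K_0$. So condition (c) of theorem 4.1 holds for both chains, with $n=1$.

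Taking $l=1$ and $a_1=0$ shows that every $\pi_\lambda$ preserves $M'_\bullet$. Each line in $M_j/M_{j+1}$ occurs in some refinement. So $\pi_\lambda$ acts on this quotient by a scalar, which proves (S1).

Let $u,v$ be as in (S2), with $j=\operatorname{ord}u<\operatorname{ord}v$, and choose $\lambda<s<\mu$. Suppose that $\operatorname{ord}Fu>\operatorname{ord}Fv$. Then (2.1) gives
$$u\in T_{-1}\mathfrak P^1\,T_1\mathfrak P^1M_j\subset M_{j+1},$$
a contradiction. Equality of the two orders is excluded by (S1). This proves (S2).

Let $\lambda=d/q$. The lattices with $F^q\Lambda=p^d\Lambda$ descend to $W(\mathbb F_{p^q})$, so only finitely many lie between two given lattices. The refinements $M'_\bullet$ form an irreducible flag variety. We can therefore choose $M'_\bullet$ so that no member of $\mathcal M'_\lambda\setminus\mathcal M_\lambda$ satisfies this equation.

Apply lemma 4.2 to $M'_\bullet$. The ring $\mathfrak Q$ is the ideal $\mathfrak P^1$ of the complete chain $\mathcal M'_\lambda$. By (2.1), every $\mathfrak Q$-stable lattice is a member of that chain. So all $F^a\Lambda$ lie in $\mathcal M'_\lambda$, and by our choice they lie in $\mathcal M_\lambda$. This proves (S3).

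*(c)⇒(b).* By (S1), every $h\in\widetilde K_0$ lies in $\widetilde K_1h'$, where $h'=\sum\pi_\lambda h\pi_\lambda\in\widetilde K_0$. For $\Lambda$ as in (S3) we have $(h'F)^a\Lambda=F^a\Lambda$. So $h'F$ has the same slopes and slope decomposition as $F$, and it satisfies (S1)–(S3). It therefore suffices to deduce condition (c) of theorem 4.1, with $n=1$, from (S1)–(S3).

Fix $s$, and define nondecreasing maps of $\mathbb Z\cup\{\infty\}$ by
$$\phi(j)=\operatorname{ord}(F\pi_{>s}M_j),\qquad\psi(j)=\operatorname{ord}(F^{-1}\pi_{<s}M_j),$$
where $M_\infty=0$. They commute with translation by $r$. By (S1), their finite values are attained on isoclinic vectors.

Let $u,v$ be isoclinic of slopes below and above $s$, respectively. By (S1) and (S2),
$$\operatorname{ord}Fu\ge\operatorname{ord}Fv\ \Rightarrow\ \operatorname{ord}u\ge\operatorname{ord}v,\qquad 
\operatorname{ord}v\ge\operatorname{ord}u\ \Rightarrow\ \operatorname{ord}Fv\ge\operatorname{ord}Fu .$$
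Hence $\psi\phi(j)\ge j$ and $\phi\psi(j)\ge j$. Put $\phi_a=\phi^a$ for $a\ge0$ and $\phi_a=\psi^{-a}$ for $a<0$. Then $T_aM_j\subset M_{\phi_a(j)}$ and $\phi_a\phi_b\ge\phi_{a+b}$. So the left side of the inclusion in theorem 4.1(c) lies in $M_{\phi_a(j+1)}$, where $a=\sum a_m$. It remains to show that
$$\phi_a(j)\ge j+r\lfloor sa\rfloor\qquad\text{for all }a,j.\tag{5.1}$$

This is clear if $a=0$ or $\phi_a(j)=\infty$. Suppose $a>0$. Let $\lambda$ be the least slope above $s$, take $\Lambda$ from (S3), and put $j_m=\operatorname{ord}F^m\Lambda$. Then $M_{j_m}\cap N_\lambda=F^m\Lambda$. Comparing the vectors of larger slope in $M_{j_m}$ with a vector of order $j_m$ in $F^m\Lambda$, we get $\phi(j_m)\ge j_{m+1}$ from (S1) and (S2). Thus $\phi^m(j)\ge r\lambda m-O(1)$ for each fixed $j$.

If (5.1) failed, iteration would give $\phi^{ma}(j)\le j+rsma$ for all $m$. This contradicts $s<\lambda$. For $a<0$, use $F^{-1}$ and the greatest slope below $s$ in the same way. ∎

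We turn to the geometry of such a stratum $S$. Fix a base point. Let $\mathcal L_\lambda\subset\mathcal M_\lambda$ be the subchain of all lattices satisfying (S3). Duality interchanges $\mathcal L_\lambda$ and $\mathcal L_{1-\lambda}$.

Let $\overline V$ be the direct sum of the successive quotients of all $\mathcal L_\lambda$, each taken over one period. The symplectic form induces perfect pairings between the summands, and $F$ permutes the summands by $\sigma$-linear bijections. Let $\overline G$ be the group of automorphisms of $\overline V$ preserving the summands and the pairings. It is a product of general linear and symplectic groups, and conjugation by $F$ is a Frobenius on it. Let $\Gamma$ be the finite group of fixed points.

The chains $\mathcal M_\lambda$ define a self-dual system of flags $\mathcal F_0$ in the summands. Consider the coarse Deligne–Lusztig variety
$$Y=\{\mathcal F\in\overline G\cdot\mathcal F_0:\ \operatorname{inv}(\mathcal F,F\mathcal F)=\operatorname{inv}(\mathcal F_0,F\mathcal F_0)\}.$$
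The *central leaf* of the base point is the locus where the polarized chain of $p$-divisible groups is isomorphic to the given one.

**Theorem 5.3.** *There is a finite étale cover $C$ of the perfection of the central leaf, with a free action of $\Gamma$ on $C$, such that*
$$S^{\rm perf}\cong(C\times Y^{\rm perf})/\Gamma .$$
*Thus $S^{\rm perf}\to C/\Gamma$ is an étale locally trivial bundle with fibre $Y^{\rm perf}$.*

*Proof.* The stratum is characterized by the numbers
$$d_{ij}=\dim\frac{M_i\cap FM_j}{(M_{i+1}\cap FM_j)+(M_i\cap FM_{j+1})}.$$
If $d_{ij}\ne0$, then $\lambda(i)=\lambda(j)$. By (S3), any sequence with $d_{j_{a+1}j_a}\ne0$ for all $a\ge0$ satisfies $j_a/(ra)\to\lambda(j_0)$. So the function $\lambda(j)$ is constant on $S$. Hence so are the relative position of $\mathcal M_\lambda$ and $F\mathcal M_\lambda$, and the set of indices belonging to $\mathcal L_\lambda$.

The scheme $S$ is smooth. Over a normal noetherian base, a $p$-divisible group with constant Newton polygon is isogenous to a completely slope divisible one, and the latter splits into isoclinic parts over the perfection [OZ, Theorem 2.1 and Proposition 1.3]. So the projectors $\pi_\lambda$ exist over $S^{\rm perf}$. They preserve the lattices at all closed points, hence everywhere.

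It follows that the spaces $\overline V$ form a vector bundle on $S^{\rm perf}$, with summands, pairings and Frobenius. By Lang's theorem, its trivializations respecting these structures form a $\Gamma$-torsor $\widetilde S\to S^{\rm perf}$. The flags give an equivariant morphism $\theta:\widetilde S\to Y^{\rm perf}$.

Let $R$ be a perfect $k$-algebra, $z\in\widetilde S(R)$ and $y\in Y(R)$. Keep the chains $\mathcal L_\lambda$ of $z$, and replace its flags by $y$. Taking preimages and then summing over $\lambda$, we obtain a self-dual chain of finite projective $W(R)$-modules in the same isocrystal. It has the same numbers $d_{ij}$ at every geometric point, so it consists of Dieudonné modules.

Over a perfect ring, Dieudonné modules are equivalent to $p$-divisible groups (Gabber; see [La, Theorem D]). We thus get a quasi-isogenous chain of abelian schemes, with polarization, level structure and trivialization. Call this point $z*y\in\widetilde S(R)$. The construction is functorial and $\Gamma$-equivariant, and
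$$\theta(z*y)=y,\qquad(z*y)*y'=z*y',\qquad z*\theta(z)=z .$$
Put $C=\theta^{-1}(\mathcal F_0)$, and let $\gamma\in\Gamma$ act on $C$ by $c\mapsto(\gamma c)*\mathcal F_0$. Then $(c,y)\mapsto c*y$ is an equivariant isomorphism $C\times Y^{\rm perf}\to\widetilde S$. Its inverse is $z\mapsto(z*\mathcal F_0,\theta(z))$.

Suppose $\gamma$ fixes a point of $C$. Then $\gamma$ is induced by a $p$-power self-quasi-isogeny preserving the polarization, the level structure and all lattices in the $\mathcal L_\lambda$. This is an automorphism of an isogenous polarized abelian variety with level structure. It is trivial by Serre's lemma, so the action is free.

Finally, at a point of $C$ the trivialization lifts to an isometry with $N$ respecting all the chains. The Frobenius becomes $uF$, where $u$ preserves the slope decomposition and the $\mathcal L_\lambda$, and acts trivially on $\overline V$. Such isometries form a connected pro-unipotent group normalized by $F$. By Lang's theorem, $uF$ is conjugate to $F$ under this group. So $C$ maps to the central leaf.

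Conversely, every point of the leaf has a trivialization lying in $C$. The preimage of the leaf in $\widetilde S$ is therefore $\theta^{-1}(\Gamma\mathcal F_0)$, and $C$ is an open and closed part of it mapping onto the leaf. ∎

**Remark 5.4.** A supersingular central leaf is finite, so in that case we recover a disjoint union of Deligne–Lusztig varieties, up to perfection. By [GH, Theorem 5.3], each EO stratum is the isomorphic image of a parahoric KR stratum. Theorem 5.3 therefore also describes all the EO strata in corollary 4.4.

## 6. Other reductive groups

Let $G$ be a connected reductive group over $\mathbb Q_p$ that splits over $L$. Let $y$ be a point of the reduced building $\mathcal B$ of $G_L$. Let $H=G(L)_{y,\rho}$, with $\rho\ge0$, be a Moy–Prasad subgroup [MP]; for $\rho=0$ this is a parahoric subgroup. Let $b\in G(L)$ and $\gamma=b\sigma$.

**Theorem 6.1.**

1. *Assume $p>2$ if $G$ has a factor of type $G_2$, $F_4$ or $E_8$. All elements of $Hb$ are basic if and only if $H$ and $\gamma$ have a common fixed point in $\mathcal B$.*
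2. *Assume that $p$ is good for $G$. The Newton point is constant on $Hb$ if and only if there is a bounded set $\Omega\subset G(L)$ with $(H\gamma)^m\subset\Omega\gamma^m\Omega$ for all $m\ge1$.*

*Proof.* In any representation, the least slope of $h\gamma$ is $-\lim\frac1m\log_p\|(h\gamma)^m\|$. This proves sufficiency in (2). Applied to the adjoint group, it proves sufficiency in (1).

Suppose now that the dominant Newton point is constant on $Hb$, equal to $\nu$. The image of the Newton point in the cocenter is always constant on such a coset. So we may pass to a $z$-extension that splits over $L$, and assume that the derived group is simply connected.

*Step 1: reduction to root groups.* Let $H'$ be generated by the $G(L)_{y,0}$-conjugates of the affine root groups in $H$. Then $H=H'T_\rho$ for every split maximal torus $T$ whose apartment contains $y$. Any two points lie in an apartment, so $H$ and $H'$ have the same fixed points. An apartment through $y$ and $\gamma y$ gives $T_\rho\subset\gamma H\gamma^{-1}$. Hence $H\gamma\subset H'\gamma H$, and so $(H\gamma)^m\subset(H'\gamma)^mH$. It suffices to treat $H'$.

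*Step 2: upper bounds.* Choose $f$ such that $G$ splits over $\mathbb Q_{p^f}$ and $f\nu$ is integral. From now on $m$ is a multiple of $f$. Let $\alpha_i$ be the simple roots, and extend the fundamental weights to characters $\omega_i$ of a maximal torus. Let $V_i$ be the irreducible representation of lowest weight $-\omega_i$.

Fix a $\sigma^f$-stable hyperspecial subgroup and norms invariant under it and under $\sigma^f$. For an element $g'\sigma^m$ of $(H'\gamma)^m$, let $\mu$ be the dominant Cartan invariant of $g'$. The norm of this element on $V_i$ is $p^{\langle\omega_i,\mu\rangle}$, and $\mu-m\nu$ lies in the span of the coroots.

Put $c_i=\max_\alpha\langle\omega_i,\alpha^\vee\rangle$, and suppose that $c_i<p$. We claim that
$$\Sigma_i=p^{f\langle\omega_i,\nu\rangle}(H'\gamma)^f$$
generates a bounded semigroup of operators on $V_i$.

For $h\in H'$, the operator $\Psi_h=p^{f\langle\omega_i,\nu\rangle}(h\gamma)^f$ has least slope $0$. So every vector is killed by a monic twisted polynomial in $\Psi_h$ over $W$ of degree at most $\dim V_i$. The powers of $\Psi_h$ are therefore bounded, uniformly in $h$.

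Any finite set of elements of $H'$ consists of values of a single word
$$h(t)=u_1(t^{(1)})\cdots u_l(t^{(l)}),\qquad t\in W^l,$$
in root homomorphisms $u_j:W\to H'$. The matrix of $p^{m\langle\omega_i,\nu\rangle}h(t_0)\gamma\cdots h(t_{m-1})\gamma$ has the form
$$Q(t_0,\sigma t_1,\dots,\sigma^{m-1}t_{m-1}),$$
where $Q$ is a polynomial of degree at most $c_i$ in each scalar variable.

Set all $t_a$ equal to one Teichmüller vector. Distinct monomials of $Q$ remain distinct, by uniqueness of base $p$ expansions. Since $k$ is infinite, the bound for the powers of the $\Psi_h$ bounds all coefficients of $Q$, and hence all its values. This proves the claim. In particular there is a $\Sigma_i$-stable lattice $\Lambda_i\subset V_i$, and
$$\langle\omega_i,\mu-m\nu\rangle\le O(1)\quad\text{on }(H'\gamma)^m.\tag{6.1}$$

*Step 3: proof of (1).* Each simple factor has a fundamental weight with $c_i<p$. One can take a minuscule weight, or the highest short root in types $G_2,F_4,E_8$. Since $\nu$ is central, the elements of $\Sigma_i$ preserve volume, so they map $\Lambda_i$ onto itself. Thus (6.1) holds for these $i$ on the whole group generated by $(H'\gamma)^f$.

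A fundamental weight is a strictly positive combination of the simple roots of its factor, and $\mu-m\nu$ is dominant. So $\mu-m\nu$ is bounded, and this group has bounded orbits in $\mathcal B$. It contains $\gamma^f$ and all $\gamma^aH'\gamma^{-a}$, so it has finite index in $\langle H',\gamma\rangle$. The Bruhat–Tits fixed point theorem gives (1).

*Step 4: proof of (2).* For good $p$ we have $c_i<p$ for all $i$. Fix $i$ with $\langle\alpha_i,\nu\rangle>0$. The lowest weight of $\bigwedge^2V_i$ is $-(2\omega_i-\alpha_i)$. Modulo characters of $G$, the weight $2\omega_i-\alpha_i$ is a nonnegative combination of the $\omega_j$. By (6.1), the elements of $\Sigma_i^{m/f}$ have norm $O(p^{-m\langle\alpha_i,\nu\rangle})$ on $\bigwedge^2V_i$. So we can fix $m_0$ such that all elements of $\Sigma_i^{m_0/f}$ have rank at most $1$ on $\Lambda_i/p\Lambda_i$.

For any word $h(t)$, form $Q$ with $m=m_0$ in a basis of $\Lambda_i$. Its reduction is nonzero and has rank at most $1$. By unique factorization it equals $v\xi$, for a polynomial column $v$ and a polynomial row $\xi$. Multiplying two consecutive blocks of length $m_0$ produces the scalar factor
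$$\kappa(\tau,\tau')=\xi(\tau)\,v^{\sigma^{m_0}}(\tau'),$$
which has degree less than $p$ in each variable.

Substitute $(\tau,\tau')=(t,t^p,\dots,t^{p^{2m_0-1}})$. The result has no zero on $k^l$, because no power of $\Psi_h$ vanishes modulo $p$. So it is a nonzero constant. Distinct monomials remain distinct under this substitution, so $\kappa$ itself is a nonzero constant.

Hence every product of blocks is nonzero modulo $p$. This gives a lower bound in (6.1) for this $i$, for all multiples $m$ of $m_0$. We may take one $m_0$ for all $i$ with $\langle\alpha_i,\nu\rangle>0$.

Write $\mu-m\nu=\sum x_j\alpha_j^\vee$. All $x_j$ are bounded above, and those with $\langle\alpha_j,\nu\rangle>0$ are bounded. For the remaining $j$ we have $\langle\alpha_j,\mu-m\nu\rangle\ge0$. The inverse of the Cartan matrix on these indices has nonnegative entries, so these $x_j$ are bounded below as well.

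Thus $\mu-m\nu$ is bounded on the sets $(H'\gamma)^m$ with $m_0\mid m$. Each of them contains $\gamma^m$, so the Cartan decomposition gives the required $\Omega$ for these $m$. Enlarging $\Omega$ accounts for the finitely many residue classes modulo $m_0$. ∎
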